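# On the Computational Complexity of Schrödinger Operators with a Fixed Interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the $N$-body Schrödinger operator in a $d$-dimensional box when the pair potential $w$ is fixed once and for all, so that the input consists of one-body potentials only. For $d\ge2$, under mild regularity assumptions, we prove a dichotomy: unless $w$ is constant, (i) simulating the dynamics is BQP-complete and (ii) estimating the ground energy is StoqMA-complete. Statement (i) also holds for identical bosons or fermions in one common potential. Statement (ii) also holds for identical bosons if $w$ has a repulsive core, as the Coulomb and Lennard-Jones potentials do. For $d=1$, both statements hold for $V=\sum_i v_i(x_i)+(\sum_i x_i)^2$, although this potential can be minimized classically in polynomial time. These results strengthen those of Zheng, Leng, Liu and Wu, who program a separate coupling for each pair of coordinates and leave BQP-completeness open.

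## 1 Introduction

A system of $N$ nonrelativistic particles in $d$ dimensions is described by the operator
$$
H=\sum_{i=1}^N\bigl(-\Delta_i+v_i(x_i)\bigr)+\sum_{i<j}w(x_i-x_j).\tag{1.1}
$$
The two kinds of potential play different roles. An experimenter can shape the external potentials $v_i$. The interaction $w$ is supplied by nature, and it acts on every pair with the same coefficient.

Zheng, Leng, Liu and Wu [ZLLW24] studied the complexity of $-\Delta+V$ on $[-1,1]^n$ for smooth 2-body $V$ of polynomial $C^1$-norm. They showed that the ground energy problem is StoqMA-complete and that simulation is BQP-hard. Their reduction copies each coupling $g_{ij}Z_iZ_j$ of a transverse field Ising model (TIM) into a smoothed term $g_{ij}\operatorname{sgn}(x_i)\operatorname{sgn}(x_j)$. The instance is thus written into the interaction, the part of (1.1) that one cannot choose. This leads to the following question.

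> *Which fixed interactions make Schrödinger operators hard when only the external potential can be programmed?*

For qubits, fixed interactions are well studied, but the input then includes a weighted interaction graph [CM16, BH17] or an unweighted hypergraph [Hec26]. The same is true of multi-particle quantum walks, which are universal for a broad class of interactions on an input graph [CGW13].

In real space, the known ground energy hardness results for a fixed interaction concern electrons with Coulomb repulsion. Schuch and Verstraete [SV09] used designed scalar and spin-dependent potentials, and O'Gorman et al. [OIWF22] worked in a supplied basis. A recent preprint [OAI26] proves QMA-hardness in the continuum with only point nuclei as external data. That result restricts the external potential far more than we do, but it treats one interaction and relies on fermionic exchange. We know of no earlier hardness result for bosonic ground energies in the continuum with a fixed interaction, and of no classification over $w$.

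In this paper we answer the question for $d\ge2$, and in part for $d=1$. We keep the regime of [ZLLW24]: a fixed box with Dirichlet boundary condition, external potentials of polynomial $C^1$-norm, polynomial evolution time and inverse polynomial precision. The interaction may be any *admissible* function (Definition 3.1). This class contains all smooth, efficiently computable even functions. For $d\ge2$ it also contains the repulsive Coulomb and Yukawa potentials and the Lennard-Jones potential.

### 1.1 Overview of Results

**Simulation is BQP-complete for every non-constant interaction.** This holds in every dimension, except that we do not treat $w=a+b|r|$ when $d=1$. The particles may be distinguishable, or identical bosons or fermions in a single static potential (Theorems 3.4 and 4.2). Our algorithm also handles general $V$ with Dirichlet boundary condition. It therefore closes a gap noted in [ZLLW24], where hardness and membership are proved under different boundary conditions.

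**The ground energy is StoqMA-complete for every non-constant interaction when $d\ge2$.** For distinguishable particles this includes purely attractive interactions such as $w=|r|^2$. For identical bosons in a single potential it holds whenever $w$ has a repulsive core (Theorems 3.3 and 4.1). Trapped charged bosons and Lennard-Jones bosons in three dimensions are examples. If $w$ is constant, both problems are in P.

**A single quadratic term suffices.** In the setting of [ZLLW24], both problems are already complete for
$$
V(x)=\sum_{i=1}^n v_i(x_i)+\Bigl(\sum_{i=1}^n x_i\Bigr)^2\tag{1.2}
$$
(Corollary 4.3). Dynamic programming over partial sums on a grid minimizes (1.2) to inverse polynomial error in polynomial time. The hardness therefore does not come from a hard classical landscape.

Two cases of the ground energy problem remain open: identical bosons without a repulsive core, and general $w$ in one dimension.

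### 1.2 Technical Contributions

#### 1.2.1 Programming a rank-one interaction

A fixed interaction may offer just one collective coupling, as in (1.2). We recover arbitrary Ising couplings from it in two ways. If the coupling is repulsive, it enforces one conservation law. We choose the conserved charges so that we control which triples of qubits can flip together. If it is attractive, we arrange that its minimizers form a path. Fluctuations along this path then mediate couplings of either sign.

#### 1.2.2 Designing wells from their ground state

We need many wells per coordinate, with positions and tunneling amplitudes prescribed to inverse polynomial accuracy. In place of semiclassical asymptotics, we write down the ground state density and read off the potential. The approximate eigenfunctions are then explicit and compactly supported. They avoid the singularity of $w$ and can be symmetrized or antisymmetrized at no cost.

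### 1.3 Organization

Section 2 reduces TIM to finite-dimensional models with one collective coupling. Section 3 defines the continuum problems and proves the upper bounds. Section 4 proves hardness.

## 2 Complexity of Rank-One and Star Models

Throughout, $B$ is a size parameter given in unary. We write $X\lesssim Y$ for $X\le\operatorname{poly}(B)\,Y$, where the polynomial does not depend on the parameter currently being tuned. Once a parameter is fixed, we enlarge $B$ to cover it. *Computable* means computable to error $\varepsilon$ in time $\operatorname{poly}(B,1/\varepsilon)$. The min-max values of $H$ are $\lambda_0(H)\le\lambda_1(H)\le\cdots$.

**Definition 2.1.** A *TIM Hamiltonian* of size $B$ is
$$
-\sum_{i=1}^n\Gamma_iX_i+\sum_{i=1}^nh_iZ_i+\sum_{i<j}g_{ij}Z_iZ_j,\qquad n,|\Gamma_i|,|h_i|,|g_{ij}|\le B.
$$
We may assume that $n\ge2$ and that the coefficients are rational. Conjugating by Pauli $Z$ operators, we may also assume $\Gamma_i\ge0$.

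**Theorem 2.2.** Let $H$ range over TIM Hamiltonians of polynomial size.

(a) [BH17] Estimating $\lambda_0(H)$ to inverse polynomial error is StoqMA-complete.

(b) [ZLLW24, Theorem 2.6] Let $t\le\operatorname{poly}(n)$, let $\psi$ be a product of $O(1)$-qubit states, and let $\mu$ be an $O(1)$-qubit state. Deciding whether the expectation of $|\mu\rangle\langle\mu|\otimes1$ in $e^{-itH}\psi$ is above $2/3$ or below $1/3$ is BQP-complete.

We use a variant of the notion of simulation from [BH17].

**Definition 2.3 (Simulation).** Let $A$ be a Hermitian matrix, $H$ a self-adjoint operator bounded below, and $E$ an isometry between their spaces. Then $H$ *simulates* $A$ with encoding $E$ and error $\varepsilon$ if some isometry $J$ into $\operatorname{dom}H$ satisfies
$$
\|J-E\|\le\varepsilon,\qquad\|HJ-JA\|\le\varepsilon.
$$
The simulation is *faithful* if also $|\lambda_0(H)-\lambda_0(A)|\le\varepsilon$. A class of models simulates $A$ if, for each $\varepsilon$, a simulator of size $\operatorname{poly}(B,1/\varepsilon)$ in the class can be found in time $\operatorname{poly}(B,1/\varepsilon)$.

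Both kinds of simulation compose, and the errors add. Duhamel's formula gives
$$
\|e^{-itH}E-Ee^{-itA}\|\le(2+|t|)\varepsilon.\tag{2.1}
$$

**Definition 2.4 (Models).** A *track* consists of points $s_1<\dots<s_m$ and weights $\tau_1,\dots,\tau_{m-1}\ge0$. Its position operator and Laplacian on $\mathbb C^m$ are
$$
S=\operatorname{diag}(s_1,\dots,s_m),\qquad L=\sum_a\tau_a(e_a-e_{a+1})(e_a-e_{a+1})^{\mathsf T}.
$$
Given one track and one real diagonal matrix $f_i$ for each site $i$, the positive and negative *rank-one models* and the *star model* are
$$
\sum_i(L_i+f_i)\pm\Bigl(\sum_iS_i\Bigr)^2,\qquad \sum_i(L_i+f_i)+\tau_0(1-X_0)+Z_0\sum_iS_i .
$$
Here $0$ is an extra central qubit and $\tau_0\ge0$. In a *qubit* model every track has two points. In a model *with flags*, each site carries an extra qubit. Then $L_i$ includes a term $\gamma_i(1-X_i)$ on that qubit, with $\gamma_i\ge0$, and $f_i$ may depend on both position and flag. The size bounds the number of sites and all values of $m$, $|s_a|$, $(s_{a+1}-s_a)^{-1}$, $\tau_a$, $\gamma_i$ and $\|f_i\|$.

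Known additive constants are always absorbed into the $f_i$. An encoding is *local* if it is a tensor product of isometries $\mathbb C^2\to(\mathbb C^2)^{\otimes3}$ and fixed one-qubit states.

**Theorem 2.5.** Every TIM Hamiltonian is

1. faithfully simulated by positive rank-one qubit models, with a local encoding;
2. simulated by qubit star models, with a local encoding;
3. faithfully simulated by star models with flags.

Qubit models are themselves TIM Hamiltonians. So TIM remains StoqMA-complete with couplings of the form $g_{ij}=q_iq_j$, and its dynamics remains BQP-complete on a star graph.

### 2.1 Perturbation Theory

**Lemma 2.6.** Let $A$ be a Hermitian matrix of dimension $D$.

(a) Let $K$ map into $\operatorname{dom}H$, with $\|K-E\|\le\delta\le1/4$ for an isometry $E$. Then $J=K(K^\dagger K)^{-1/2}$ is an isometry with $\|J-E\|=O(\delta)$ and $\|HJ-JA\|\le2\|HK-KA\|+O(\delta)\|A\|$.

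(b) If $J$ is an isometry, $\|HJ-JA\|\le\varepsilon$ and $\lambda_D(H)>\|A\|+2\varepsilon$, then $|\lambda_0(H)-\lambda_0(A)|\le2\varepsilon$.

*Proof.* (a) The matrix $C=(K^\dagger K)^{-1/2}$ satisfies $\|C-1\|\le2\delta$, and $HJ-JA=(HK-KA)C+K[A,C-1]$.

(b) Put $R=HJ-JA$ and $Y=RJ^\dagger+JR^\dagger(1-JJ^\dagger)$. Since $J^\dagger R$ is Hermitian, so is $Y$. Also $\|Y\|\le2\varepsilon$ and $(H-Y)J=JA$. Thus $H-Y$ has the $D$ eigenvalues of $A$. They are its lowest ones, because $\lambda_D(H-Y)>\|A\|$. ∎

The next lemma is essentially that of Bravyi and Hastings [BH17]. We include a proof for our definition.

**Lemma 2.7.** Let $H_0\ge0$, $V$ and $F$ be Hermitian matrices of norm at most $B$, and let the nonzero eigenvalues of $H_0$ be at least $1/B$. Let $P$ project onto $\ker H_0$, let $G$ be the pseudoinverse of $H_0$, and suppose $PVP=0$. For $\lambda\ge\operatorname{poly}(B)$, the following hold with error $\lesssim1/\lambda$ and with the inclusion of $\ker H_0$ as encoding.

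(a) $\lambda^2H_0+\lambda V+F$ faithfully simulates $P(F-VGV)P$.

(b) If $PVGVP=cP$, then $\lambda^3H_0+\lambda^2V+\lambda c+F$ faithfully simulates $P(F+VGVGV)P$.

*Proof.* Call the simulator $H$ and the target $A$. Let $K=P+\sum_j\lambda^{-j}K_j$ with $K_1=-GVP$, so that $H_0K_1+VP=0$.

For (a), take $K_2=-G(VK_1+FP)$. The term of order $1$ in $HK$ is $H_0K_2+VK_1+FP=P(VK_1+FP)=A$.

For (b), take $K_2=-GVK_1$ and $K_3=-G(VK_2+cK_1+FP)$. The term of order $\lambda$ is $PVK_1+cP=0$. The term of order $1$ is $P(VK_2+FP)=A$.

In both cases $\|K-P\|$ and $\|HK-KA\|$ are $\lesssim1/\lambda$. Weyl's inequality gives $\lambda_D(H)\ge\lambda^2/(2B)$ for $D=\operatorname{rank}P$. Now apply Lemma 2.6. ∎

### 2.2 Repulsive Coupling

We prove Theorem 2.5(1). With $n_i=(1-Z_i)/2$ and new coefficients, write the target, up to a constant, as
$$
H=-\sum_i\Gamma_iX_i+\sum_ih_in_i+\sum_{i<j}g_{ij}n_in_j .
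$$

**Charges.** Choose positive integers $\omega_1,\dots,\omega_{2n}$ with $k\cdot\omega\ne0$ for every nonzero $k\in\mathbb Z^{2n}$ with $\|k\|_1\le6$. The usual greedy construction of Sidon-type sets gives $\omega_j\le(4n+1)^6$, because each $k$ whose last nonzero entry is $k_j$ excludes at most one value of $\omega_j$.

We use qubits $\mathsf a_i,\mathsf b_i,\mathsf c_i$ for each $i$ and a mediator $\mathsf m_{ij}$ for each $i<j$. They have the following labels in $\mathbb Z^{2n}$:
$$
\mathsf a_i:\ e_i,\qquad\mathsf b_i:\ e_{n+i},\qquad\mathsf c_i:\ e_i-e_{n+i},\qquad\mathsf m_{ij}:\ \begin{cases}e_i+e_j,&g_{ij}\le0,\\ e_i-e_j,&g_{ij}>0.\end{cases}
$$
The *charge* $q_p$ of qubit $p$ is the inner product of its label with $\omega$. A set of qubits is *resonant* if some signed sum of its charges vanishes.

**Claim 2.8.** No set of one or two qubits is resonant. The resonant triples are the sets $\{\mathsf a_i,\mathsf b_i,\mathsf c_i\}$, the sets $\{\mathsf a_i,\mathsf a_j,\mathsf m_{ij}\}$, and possibly some triples of mediators. The signs of each are unique up to a global flip.

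*Proof.* A signed sum of at most three charges vanishes exactly when the same sum of labels does. The labels are nonzero and distinct up to sign, which gives the first statement. Only $\mathsf b_i$ and $\mathsf c_i$ involve $e_{n+i}$. So a resonant triple containing one contains both, and its third member is $\mathsf a_i$. Any other resonant triple has an even number of $\mathsf a$'s, by the parity of the coordinate sum, and two $\mathsf a$'s determine the mediator. Two sign patterns that are neither equal nor opposite would add up to a shorter relation. ∎

For a resonant triple $R$, let $T_R$ exchange the two complementary bit patterns of equal charge and annihilate the other six. On $(\mathsf a_i,\mathsf b_i,\mathsf c_i)$ this is $T_i:100\leftrightarrow011$. On $(\mathsf a_i,\mathsf a_j,\mathsf m_{ij})$ it is $T_{ij}:110\leftrightarrow001$ if $g_{ij}\le0$, and $T_{ij}:100\leftrightarrow011$ otherwise.

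Let $\mathcal K$ be the span of the strings of total charge $Q=\sum_{i\le n}\omega_i$. Every $T_R$ preserves $\mathcal K$. Let $\mathcal K_0\subseteq\mathcal K$ be the subspace where all mediators are $0$.

**Step 1: encoding.** On $\mathcal K_0$, consider
$$
H^{(1)}=-\sum_i\Gamma_iT_i+\sum_ih_in_{\mathsf a_i}+\sum_{i<j}g_{ij}n_{\mathsf a_i}n_{\mathsf a_j}.
$$
The local encoding $E:|1\rangle\mapsto|100\rangle,\ |0\rangle\mapsto|011\rangle$ maps into $\mathcal K_0$, and $H^{(1)}E=EH$. The space $\mathcal K_0$ may contain other strings, but a triple outside $\{100,011\}$ never changes. Hence $H^{(1)}$ is a direct sum of blocks. Each block is the principal submatrix of $H$ obtained by fixing $n_i$ for the frozen triples. No block has an eigenvalue below $\lambda_0(H)$, and one block is $H$ itself. So the simulation is faithful with error zero.

**Step 2: couplings.** We use mediators as in [OT08]. On $\mathcal K$, apply Lemma 2.7(a) with
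$$
H_0=\sum_{i<j}n_{\mathsf m_{ij}},\qquad V=-\sum_{i<j}|g_{ij}|^{1/2}T_{ij},\qquad F=-\sum_i\Gamma_iT_i+\sum_i\Bigl(h_i+\sum_{j>i}\max(g_{ij},0)\Bigr)n_{\mathsf a_i}.
$$
A second-order process must create and remove the same mediator. The pair $ij$ therefore contributes $g_{ij}n_{\mathsf a_i}n_{\mathsf a_j}$ to $-PVGVP$ if $g_{ij}\le0$, and $-g_{ij}n_{\mathsf a_i}(1-n_{\mathsf a_j})$ otherwise. Thus $P(F-VGV)P=H^{(1)}$. The simulator has the form
$$
H^{(2)}=F'-\sum_it_iT_i-\sum_{i<j}t_{ij}T_{ij},
$$
where $t_i,t_{ij}\ge0$ and $F'$ is linear in the $n_p$.

**Step 3: the conservation law.** On the space of all strings, take
$$
H_0=\Bigl(\sum_pq_pn_p-Q\Bigr)^2,\qquad V=-\sum_p\gamma_pX_p,\qquad F=F'.
$$
Then $\ker H_0=\mathcal K$, and the nonzero eigenvalues of $H_0$ are at least $1$. By Claim 2.8, $PVP=0$ and $PVGVP=(\sum_p\gamma_p^2/q_p^2)P$.

Three flips return to $\mathcal K$ only if they perform some $T_R$. If $p$ is flipped first and $p'$ last, the intermediate energies are $q_p^2$ and $q_{p'}^2$. Summing over the six orders gives
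$$
PVGVGVP=-\sum_R\kappa_R\Bigl(\prod_{p\in R}\gamma_p\Bigr)T_RP,\qquad\kappa_R=\frac{2\sum_{p\in R}q_p^2}{\prod_{p\in R}q_p^2}>0 .
$$
For a large parameter $\Lambda$, set
$$
\gamma_{\mathsf a_i}=\Lambda,\qquad\gamma_{\mathsf b_i}=1,\qquad\gamma_{\mathsf c_i}=\frac{t_i}{\kappa_i\Lambda},\qquad\gamma_{\mathsf m_{ij}}=\frac{t_{ij}}{\kappa_{ij}\Lambda^2}.
$$
The intended triples get exactly the amplitudes $t_i$ and $t_{ij}$. Triples of mediators contribute norm $\lesssim\Lambda^{-6}$. Fix $\Lambda$, and then apply Lemma 2.7(b). The simulator is a positive rank-one qubit model with $S_p=\lambda^{3/2}q_pn_p$. We composed three steps of polynomial overhead, so its size is polynomial. ∎

### 2.3 Attractive Coupling and Stars

We prove Theorem 2.5(2) and (3). Star models faithfully simulate every negative rank-one model, with or without flags. To see this, apply Lemma 2.7(a) with $H_0=(1-X_0)/2$ and $V=Z_0\sum_iS_i$, for which $PVGVP=(\sum_iS_i)^2P$. The encoding appends $|+\rangle$. It therefore suffices to construct negative rank-one models.

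For (2), let $A$ be the positive model that simulates $-H$ by part (1), and let $\mathcal Z=\prod_pZ_p$. Then $-\mathcal ZA\mathcal Z$ is a negative rank-one qubit model. It simulates $H$ with the local encoding $\mathcal ZE$. This simulation need not be faithful, so (3) requires a different construction.

**Step 1: a clock as mediator.** Take $H$ as in Definition 2.1, and let $\nu=6\binom n2$. Add a register with states $t=0,\dots,\nu$, in the spirit of the Feynman–Kitaev clock. Step $k\in\{1,\dots,\nu\}$ joins $k-1$ to $k$. Put $(\nabla f)_k=f(k)-f(k-1)$ and $L_c=\nabla^\dagger\nabla$. The kernel of $L_c$ is spanned by the uniform vector, and its gap is at least $(\nu+1)^{-2}$.

Give each pair $i<j$ its own block of six consecutive steps. On that block, define diagonal operators $y_k$ by the list
$$
Z_i\,(0,1,2,1,0,0)+c_{ij}Z_j\,(0,0,1,2,1,0),\qquad c_{ij}=-(\nu+1)g_{ij}/8 .
$$
Set $y_0=y_{\nu+1}=0$ and $U(t)=y_{t+1}-y_t$, so that $U=-\nabla^\dagger y$. Apply Lemma 2.7(a) with $H_0=L_c$ and $V=\sum_t|t\rangle\langle t|\otimes U(t)$. We have $PVP=0$ because $\sum_tU(t)=0$. Since $\nabla$ is onto, $\nabla G\nabla^\dagger=1$. Hence, on $\ker H_0$,
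$$
-PVGVP=-\frac1{\nu+1}\sum_ky_k^2=-\sum_{i<j}\frac{6+6c_{ij}^2+8c_{ij}Z_iZ_j}{\nu+1}=\sum_{i<j}g_{ij}Z_iZ_j+\text{const}.
$$
So $H^{(1)}=\lambda^2L_c+\lambda V+F$ faithfully simulates $H$, where $F$ consists of the one-qubit terms of $H$ and a constant.

On the block of $ij$, the increments $U(k)-U(k-1)$ are
$$
Z_i\,(1,0,-2,0,1,0)+c_{ij}Z_j\,(0,1,0,-2,0,1).
$$
Each increment involves only one qubit. We say that $i$ *owns* the odd steps of the block and $j$ owns the even ones.

**Step 2: distributing the clock.** Suppose $i$ owns $m_i$ steps. Give site $i$ the track $\{0,\dots,m_i\}$ with all weights $\lambda^2$, and let qubit $i$ be its flag. Position $a$ stands for the first $a$ steps owned by $i$. A configuration of all tracks thus determines a set $\mathcal T$ of steps, with $|\mathcal T|=\sum_iS_i$. Put
$$
H_0=\sum_{k\in\mathcal T}(2k-1)-\Bigl(\sum_iS_i\Bigr)^2 .
$$
The first sum is a sum of one-site terms. The value of $H_0$ is a nonnegative integer, and it vanishes exactly when $\mathcal T=\{1,\dots,t\}$ for some $t\ge0$. This identifies $\ker H_0$ with the space of $H^{(1)}$.

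Compressed to $\ker H_0$, the sum of the track Laplacians equals $\lambda^2L_c$ minus a diagonal function $b(t)$. The function $\widetilde U=\lambda U+b$ can be written there as
$$
\widetilde U(0)+\sum_{k\in\mathcal T}\bigl(\widetilde U(k)-\widetilde U(k-1)\bigr).
$$
Here $\widetilde U(0)$ is a scalar, and the $k$th term depends only on the position and flag of the owner of $k$. Hence $H^{(1)}$ is the compression of an operator $F'=\sum_i(L_i+f_i)$. By Lemma 2.7(a) with $V=0$, the operator $\Lambda^2H_0+F'$ faithfully simulates $H^{(1)}$ for large $\Lambda$. After scaling the positions by $\Lambda$, it is a negative rank-one model with flags. ∎

## 3 Algorithms for Schrödinger Operators

Fix $d$ and let $\Omega=(-1,1)^d$. We define (1.1) on $L^2(\Omega^N)$ by its quadratic form $H[\psi]$, taken on those $\psi\in H_0^1(\Omega^N)$ for which it is finite.

**Definition 3.1 (Admissible interaction).** A smooth even function $w:\mathbb R^d\setminus\{0\}\to\mathbb R$ is *admissible* if the following hold on $[-2,2]^d\setminus\{0\}$, for some constants $C,c>0$.

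1. It is bounded below, and $|\partial^\alpha w(r)|\le C|r|^{-C}$ for $|\alpha|\le3$.
2. It can be evaluated to error $\varepsilon$ in time $\operatorname{poly}(1/|r|,1/\varepsilon)$.
3. Near the origin, either $|w(r)|\le C|r|^{-s}$ with $0\le s<\min(d,2)$, or $w(r)\ge c|r|^{-s}$ with $s>2$.

It has a *repulsive core* if $w(r)\ge c|r|^{-s}$ near the origin for some $s>0$.

**Definition 3.2 (Problems).** An instance consists of $N\le B$ and computable potentials $v_i$ of $C^1$-norm at most $B$. For identical particles all $v_i$ are equal, and $H$ is restricted to the range of the symmetrizer $\Pi_+$ or the antisymmetrizer $\Pi_-$.

- $\mathrm{Ground}_w$: given $a,b$ with $b-a\ge1/B$, decide whether $\lambda_0(H)\le a$ or $\lambda_0(H)\ge b$.
- $\mathrm{Sim}_w$: we are given $t\le B$, a product $\psi=\bigotimes_j\psi_j$ with $H[\psi]\le B$, and a function $\mu$. Each of $\psi_j$ and $\mu$ is a normalized computable function of $O(1)$ particles, with $C^1$-norm at most $B$. Decide whether the expectation of $|\mu\rangle\langle\mu|\otimes1$ in $e^{-itH}\psi$ is at least $3/5$ or at most $2/5$.

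For identical particles, $\mathrm{Sim}_w$ also specifies boxes $Q_i$ at mutual distance at least $1/B$, with $\operatorname{supp}\psi\subseteq\prod_iQ_i$. The initial state is the unit vector $\sqrt{N!}\,\Pi_\pm\psi$. The observable is the sum of $|\mu\rangle\langle\mu|$ over all ordered tuples of distinct particles.

**Theorem 3.3.** For admissible $w$, $\mathrm{Ground}_w$ is in StoqMA for distinguishable particles and for bosons.

**Theorem 3.4.** For admissible $w$, $\mathrm{Sim}_w$ is in BQP for distinguishable particles, bosons and fermions. The same holds for $-\Delta+V$ on $L^2((-1,1)^n)$ with Dirichlet boundary condition, for any computable $V$ of $C^1$-norm at most $B$.

Together with [ZLLW24, Theorem 4.2], the last statement shows that the Dirichlet simulation problem of that paper is BQP-complete.

Real-space algorithms and their errors have been studied in, for example, [KJL+08, CLL+22, BTSB26]. We make no attempt at efficiency. What we need is a polynomial bound that covers our boundary condition and singularities.

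### 3.1 Discretization

Adding constants, assume in this section that $w\ge0$ and $v_i\ge1$. Call operators $H,H'\ge1$ *$\delta$-close* via an isometry $I$ if $\|H^{-1}-IH'^{-1}I^\dagger\|\le\delta$.

**Lemma 3.5.** If $H,H'$ are $\delta$-close, then $|\lambda_0(H)^{-1}-\lambda_0(H')^{-1}|\le\delta$. For every unit vector $\psi$ and all $\Lambda,t\ge0$ with $\Lambda>0$,
$$
\|e^{-itH}\psi-Ie^{-itH'}I^\dagger\psi\|\le2\sqrt{H[\psi]/\Lambda}+(t+4)\delta\Lambda^2 .
$$

*Proof.* Put $R=H^{-1}$ and $R'=IH'^{-1}I^\dagger$. Comparing their norms gives the first claim. Put $U=e^{-itH}$ and $U'=Ie^{-itH'}I^\dagger$. The derivative in $s$ of
$$
e^{-i(t-s)H}RIH'^{-1}e^{-isH'}I^\dagger
$$
has norm at most $\|IH'^{-1}-RI\|\le\delta$. Hence $\|RR'U'-URR'\|\le t\delta$. Since $U'$ commutes with $R'$, it follows that $\|(U-U')R^2\|\le(t+4)\delta$.

Split $\psi$ spectrally at energy $\Lambda$. The upper part has norm at most $\sqrt{H[\psi]/\Lambda}$. The lower part equals $R^2g$ with $\|g\|\le\Lambda^2$. ∎

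**Lemma 3.6.** For small $\sigma>0$ there is an even $w_\sigma\ge0$ whose $C^1$-norm and evaluation time are polynomial in $1/\sigma$, such that $H$ is $O(N^4\sigma^\alpha)$-close to the operator $H_\sigma$ with interaction $w_\sigma$. Here $\alpha>0$ depends only on $w$.

*Proof.* Fix a smooth radial cutoff $\chi$ that equals $1$ for $|r|\le1/2$ and $0$ for $|r|\ge1$. Put $\chi_\sigma(r)=\chi(r/\sigma)$.

In the first case of Definition 3.1(3), take $w_\sigma=(1-\chi_\sigma)w$ and $s<s'<\min(d,2)$. The Hölder and Sobolev inequalities give $|r|^{-s'}\le C(1-\Delta)$ as forms on $\mathbb R^d$. Hence $H_\sigma\le H\le(1+O(N^2\sigma^{s'-s}))H_\sigma$, and we take inverses.

In the second case, take $w_\sigma=(1-\chi_\sigma)w+c\sigma^{-s}\chi_\sigma\le w$, so that $H^{-1}\le H_\sigma^{-1}$. For a unit vector $f$, put $\psi=H_\sigma^{-1}f$. Let $\mathcal N$ be the set where some pair is within distance $2\sigma$. The potential of $H_\sigma$ is at least $c(2\sigma)^{-s}$ there, and $H_\sigma[\psi]\le1$. So $\|1_{\mathcal N}\psi\|^2=O(\sigma^s)$.

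Let $\zeta=\prod_{i<j}(1-\chi_{2\sigma}(x_i-x_j))$. It equals $1$ off $\mathcal N$, vanishes wherever the two potentials differ, and has gradient $O(N^2/\sigma)$. Expanding the gradient of $\zeta\psi$ gives
$$
H[\zeta\psi]=H_\sigma[\zeta\psi]=\operatorname{Re}\langle f,\zeta^2\psi\rangle+\|\psi\nabla\zeta\|^2 .
$$
Since $\langle f,H^{-1}f\rangle\ge2\operatorname{Re}\langle f,\zeta\psi\rangle-H[\zeta\psi]$, we obtain
$$
0\le\langle f,(H_\sigma^{-1}-H^{-1})f\rangle\le\operatorname{Re}\langle f,(1-\zeta)^2\psi\rangle+\|\psi\nabla\zeta\|^2=O(\sigma^{s/2}+N^4\sigma^{s-2}).\qquad∎
$$

Now let $T=-\Delta$ on $(-1,1)^n$ with $n\le B$. Let $V$ be $B$-Lipschitz with $1\le V\le B$. Divide each axis into $m$ cells of width $h=2/m$, and let $V'$ be $V$ sampled at the cell centers. Let $T'$ be the sum over the axes of the tridiagonal matrix $h^{-2}(-1,2,-1)$, with first and last diagonal entries changed to $3h^{-2}$. Let $I_0$ be the isometry that sends each basis vector to the normalized indicator of its cell.

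**Lemma 3.7.** $H=T+V$ and $H'=T'+V'$ are $\delta$-close via $I_0$, with $\delta\lesssim h$.

*Proof.* On one axis, $T$ has eigenfunctions $\varphi_k=\sin(\omega_k(x+1))$ with $\omega_k=\pi k/2$. For $k\le m$, their normalized samples $\varphi_k'$ are eigenvectors of $T'$ with eigenvalues $4h^{-2}\sin^2(\omega_kh/2)$. These lie in $[4\omega_k^2/\pi^2,\omega_k^2]$ and differ from $\omega_k^2$ by at most $h^2\omega_k^4/12$. Let $I_1$ send $\varphi_k'$ to $\varphi_k$ on each axis. Comparing eigenvalues gives
$$
\|T^{-1}(TI_1-I_1T')T'^{-1}\|\le h^2,\qquad\|T^{-1}(1-I_1I_1^\dagger)\|\le h^2.\tag{3.1}
$$
On one axis, $\|(I_1-I_0)\varphi_k'\|$ and $\|(I_1-I_0)^\dagger\varphi_k\|$ are $O(h\omega_k)$. For $k<m$ this holds because $\varphi_k$ is $\omega_k$-Lipschitz, and otherwise because $h\omega_k\ge\pi$. As $\sum_k\omega_k^{-2}<\infty$, a Hilbert–Schmidt bound followed by telescoping over the axes gives
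$$
\|(I_1-I_0)T'^{-1}\|+\|T^{-1}(I_1-I_0)\|=O(nh).\tag{3.2}
$$
We also have $\|TH^{-1}\|,\|T'H'^{-1}\|\le1+B$ and $\|VI_0-I_0V'\|\le B\sqrt n\,h$. Write
$$
HI_1-I_1H'=(TI_1-I_1T')+V(I_1-I_0)+(VI_0-I_0V')+(I_0-I_1)V' .
$$
Multiplying by $H^{-1}$ on the left and $H'^{-1}$ on the right yields $\|I_1H'^{-1}-H^{-1}I_1\|\lesssim h$. With (3.1), this gives closeness via $I_1$. By (3.2) we may replace $I_1$ by $I_0$. ∎

Choosing first $\sigma$ and then $h$, we can make (1.1) $\delta$-close to a matrix $H'$ with $m=\operatorname{poly}(B,1/\delta)$.

### 3.2 The Ground Energy Problem is in StoqMA

*Proof of Theorem 3.3.* Replacing $\psi$ by the root mean square of its permuted copies preserves the norm and the potential energy when the potential is symmetric. It does not increase the kinetic energy. So the bosonic ground energy equals the unrestricted one.

A product of separated bumps shows $\lambda_0(H)\le\operatorname{poly}(B)$. By Lemma 3.5 it therefore suffices to estimate $\lambda_0(H')$.

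Encode each coordinate by $m$ qubits, exactly one of which is $1$. The off-diagonal part of $H'$ becomes a sum of terms $-h^{-2}(|01\rangle\langle10|+|10\rangle\langle01|)$. The diagonal part becomes $2d$-local. All terms preserve the Hamming weight of each register. A polynomially large multiple of $\sum(\text{weight}-1)^2$ therefore lifts the invalid sectors above $\lambda_0(H')$. The result is an $O(1)$-local stoquastic Hamiltonian of polynomial norm. Estimating the ground energy of such a Hamiltonian to inverse polynomial error is in StoqMA [BBT06]. ∎

### 3.3 The Simulation Problem is in BQP

*Proof of Theorem 3.4.* By Lemma 3.5 it suffices to evolve $I_0^\dagger\psi$ under $H'$. This vector is the product of the vectors $I_0^\dagger\psi_j$. Each of these has polynomially many entries, computable by quadrature, so the product can be prepared efficiently.

For identical particles, $I_0^\dagger$ commutes with permutations. Prepare $\sum_\pi(\pm1)^\pi|\pi\rangle/\sqrt{N!}$ and permute the registers according to $\pi$. Then erase $\pi$ by reading which box $Q_i$ meets the cell in each register. This is unambiguous once $h\sqrt d<1/B$.

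The matrix $H'$ is sparse, with computable entries and polynomial norm. So $e^{-itH'}$ can be implemented to inverse polynomial error in polynomial time [BACS07]. Each of the polynomially many terms of the observable becomes $|I_0^\dagger\mu\rangle\langle I_0^\dagger\mu|\otimes1$. We estimate each to inverse polynomial error by sampling. ∎

**Remark.** If $w$ is constant, both problems are in P. The ground energy is a sum of one-particle energies, which are eigenvalues of matrices of polynomial size after discretization. Each term of the evolved observable still acts on $O(1)$ particles. For identical particles, only permutations that fix all the other particles contribute to its expectation, since the boxes are disjoint.

## 4 Hardness of Schrödinger Operators

In this section $w$ is admissible and $w''$ denotes its Hessian. All conditions on $w$ refer to $(-2,2)^d\setminus\{0\}$. For $d\ge2$ this set is connected, so an even $w$ with $w''\equiv0$ is constant. For $d=1$, such a $w$ has the form $a+b|r|$. All external potentials that we construct are smooth.

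**Theorem 4.1 (StoqMA-hardness).** $\mathrm{Ground}_w$ is StoqMA-hard in each of the following cases.

(a) $d\ge2$, $w$ is not constant, and the particles are distinguishable.

(b) $d\ge2$, $w$ has a repulsive core, and the particles are identical bosons.

(c) $d=1$, $w$ is smooth at the origin with $w''(0)<0$, and the particles are distinguishable.

**Theorem 4.2 (BQP-hardness).** If $d\ge1$ and $w''\not\equiv0$, then $\mathrm{Sim}_w$ is BQP-hard for distinguishable particles, for bosons and for fermions.

**Corollary 4.3.** For $-\Delta+V$ on $[-1,1]^n$ with $V$ of the form (1.2), the ground energy problem is StoqMA-complete and simulation is BQP-complete.

*Proof.* Take $d=1$ and $w(r)=-r^2$. Then $\sum_{i<j}w(x_i-x_j)=(\sum_ix_i)^2-n\sum_ix_i^2$. ∎

Both theorems follow from Section 2 and the next lemma. A *lattice model* assigns to each particle $i$ a center $p_i\in\Omega$ and $d$ tracks in $[-1,1]$, one for each axis. Let $\xi_i$ be the vector of their position operators and $L_i$ the sum of their Laplacians. Let $f_i$ be any real diagonal matrix on their tensor product. The model is
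$$
A=\sum_i(L_i+f_i)+\Xi(\xi),\qquad\Xi(\xi)=-\sum_{i<j}\xi_i^{\mathsf T}w''(p_i-p_j)\,\xi_j .\tag{4.1}
$$
Size $B$ is as in Definition 2.4. We also require the centers to be at distance at least $1/B$ from each other and from $\partial\Omega$.

**Lemma 4.4 (Main lemma).** Given a lattice model $A$ and $\varepsilon>0$, one can compute a scale $\ell>0$, separated boxes $Q_i\ni p_i$, smooth potentials $v_i$ and $v$, and isometries $J_i$ into $C_c^\infty(Q_i)$. The running time, $1/\ell$ and all $C^1$-norms are $\operatorname{poly}(B,1/\varepsilon)$, and the following hold with error $\varepsilon$.

1. With the potentials $v_i$, the operator $\ell^{-2}H$ faithfully simulates $A$ with encoding $J=\bigotimes_iJ_i$.
2. For bosons or fermions in the potential $v$, it simulates $A$ with encoding $\sqrt{N!}\,\Pi_\pm J$.
3. For bosons, the simulation in (2) is faithful if $w$ has a repulsive core.

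If $w$ is smooth at the origin, (1) also holds when centers, and hence boxes, coincide.

*Proof of Theorems 4.1 and 4.2.* We first turn a star model into a lattice model. Pick $r_0\ne0$ in $(-2,2)^d$ and axes $a,b$ with $\partial_a\partial_bw(r_0)\ne0$. Put the central qubit at $p_0=r_0/2$. Put site $i$ at $p_i=-r_0/2+(ci/N)e_1$, for a small constant $c$. The numbers $\kappa_i=-\partial_a\partial_bw(p_0-p_i)$ are then bounded away from zero.

Let $\theta>0$ be small. Give particle $0$ the track $\{-1,1\}$ on axis $a$. Give particle $i$ the track of site $i$, scaled by $\theta/\kappa_i$, on axis $b$. If there are flags, place each on another axis as the track $\{0,\theta^2\}$. This is the only place where the construction needs $d\ge2$. All other tracks are $\{0\}$. Multiply all weights and all $f_i$ by $\theta$.

Since $\|w''(p_i-p_j)\|\lesssim1$, the terms between two sites and the terms involving a flag are $\lesssim\theta^2$. Hence
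$$
\Bigl\|\Xi-\theta Z_0\sum_iS_i\Bigr\|\lesssim\theta^2 .
$$
So $A/\theta$ is within $\lesssim\theta$ of the star model. Fix $\theta$, and apply Lemma 4.4 with error $\theta\varepsilon$.

Theorems 2.5(3) and 2.2(a) now give Theorem 4.1(a) and (b). For (c), start from the model of Theorem 2.5(1), and take all $p_i=0$ and $\xi_i=\theta S_i$. Then
$$
\Xi=\tfrac12|w''(0)|\,\theta^2\Bigl[\Bigl(\sum_iS_i\Bigr)^2-\sum_iS_i^2\Bigr].
$$
So a positive multiple of that model is a lattice model, and Lemma 4.4(1) applies.

For Theorem 4.2, start from Theorems 2.2(b) and 2.5(2). The overall encoding maps each qubit isometrically to three particles and appends one-particle states. It therefore maps the initial state and the measured state $\mu$ to states of the required form, and it intertwines the two projectors. The initial energy is polynomial because $\|HJ\|$ is. For identical particles, just one term of the observable acts nontrivially on functions supported in $\prod_iQ_i$. So expectations in encoded states are unchanged by symmetrization. By (2.1), evolving for time $t/(\theta\ell^2)$ reproduces the TIM expectation to within $1/15$ for a suitable inverse polynomial $\varepsilon$. ∎

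### 4.1 Proof Idea

We confine particle $i$ to a box of size $\ell$ around $p_i$ and write $x_i=p_i+\ell\xi_i$. In the Taylor expansion of $w$, the external potential cancels every one-body term up to second order. What remains is $\ell^2\Xi$, up to an error of order $\ell^3$. A one-site counterterm for the Coulomb interaction also appears in [OAI26].

Inside each box we place narrow wells at the points of the tracks. Kinetic energies have order $\ell^{-2}$, so we suppress tunneling by the factor $\eta=\ell^4$ to match the interaction. The resulting trial states nearly span an invariant subspace, which controls the dynamics, as in [ZLLW24]. For the ground energy, Lemma 2.6(b) asks in addition only for a crude count of the low eigenvalues.

### 4.2 1-Dimensional Multi-Well Function

The construction uses the classical ground state transform. Its trial functions resemble the equilibrium potentials of metastability theory [BEGK04].

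**Lemma 4.5.** Consider a track of size $B$ in $[-1,1]$, with $m$ points and all weights at least $1/B$. For $0<\eta\le1/\operatorname{poly}(B)$, there are a smooth function $u$ on $[-4,4]$ and isometries $\Phi,\Psi:\mathbb C^m\to L^2(-4,4)$ such that, with $\mathfrak h=-\frac{d^2}{d\xi^2}+u$:

1. $\Phi e_a\in C_c^\infty(-3,3)$, and $\|\mathfrak h\Phi-\eta\Phi L\|\lesssim\eta^{3/2}$.
2. $\Psi e_a$ is supported in $[s_a-\eta,s_a+\eta]$, and $\|\Phi-\Psi\|\lesssim\eta^{1/2}$.
3. With Neumann boundary condition, $\mathfrak h\ge0$ and $\lambda_m(\mathfrak h)\ge1/80$.

The functions $u$ and $\Phi e_a$ have $C^1$-norm $\operatorname{poly}(B/\eta)$ and can be evaluated to error $\varepsilon$ in time $\operatorname{poly}(B,1/\eta,1/\varepsilon)$.

*Proof.* Fix a smooth, computable, even probability density $\beta$ that is positive exactly on $(-1,1)$ and nonincreasing on $[0,1]$. Put $\beta_a(\xi)=\eta^{-1}\beta((\xi-s_a)/\eta)$, and call its support *well $a$*. The wells are disjoint, so $\Psi e_a=\sqrt{\beta_a}$ defines an isometry.

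Let $r$ equal $\tau_a(s_{a+1}-s_a)$ on $[s_a+\eta/2,\,s_{a+1}-\eta/2]$, and $\eta^3$ outside $[s_1-\eta/2,\,s_m+\eta/2]$. Interpolate on the remaining intervals with a fixed smooth monotone step. Define
$$
\rho=\sum_a\beta_a+\eta r,\qquad u=\frac{(\sqrt\rho)''}{\sqrt\rho}.
$$
For small $\eta$ we have $\rho\ge\eta^4$, and
$$
\beta_a(\xi)\ge\beta(1/2)/\eta\ge\eta\max r\qquad\text{for }|\xi-s_a|\le\eta/2.\tag{4.2}
$$
Since $\rho$ is constant near $\pm4$, direct computation gives
$$
\mathfrak h(\sqrt\rho f)=-\rho^{-1/2}(\rho f')',\qquad\mathfrak h[\sqrt\rho f]=\int_{-4}^4\rho|f'|^2 .\tag{4.3}
$$

**(1) and (2).** For $1\le a<m$, put
$$
j_a(\xi)=\int_{-4}^\xi(\beta_a-\beta_{a+1}),\qquad F_a(\xi)=\int_{-4}^\xi\frac{\eta\tau_aj_a}{\rho}.
$$
The function $j_a$ takes values in $[0,1]$ and is supported in $[s_a-\eta,s_{a+1}+\eta]$. Between the two wells, $F_a'=1/(s_{a+1}-s_a)$. On all of $[s_a,s_{a+1}]$, (4.2) gives $\rho\ge\eta\tau_a(s_{a+1}-s_a)$, so $F_a'\le B$. On the outer halves of the two wells, the monotonicity of $\beta$ gives $j_a\le\eta\rho$, so again $F_a'\le B$. Hence $F_a$ is within $O(B\eta)$ of $0$ on wells $1,\dots,a$, and within $O(B\eta)$ of $1$ on the others.

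Set $F_0=1$, $F_m=0$ and $f_a=F_{a-1}-F_a$. Then $f_a=O(1)$ everywhere, and $f_a=\delta_{ab}+O(B\eta)$ on well $b$. Since $(\rho F_a')'=\eta\tau_a(\beta_a-\beta_{a+1})$, (4.3) gives the exact identity
$$
\mathfrak h(\sqrt\rho f_a)=\eta\sum_bL_{ba}\frac{\beta_b}{\sqrt\rho}.
$$
From $0\le\sqrt\rho-\sum_b\sqrt{\beta_b}\le\sqrt{\eta r}$ we obtain
$$
\|\sqrt\rho f_a-\sqrt{\beta_a}\|\lesssim\eta^{1/2},\qquad\|\beta_b/\sqrt\rho-\sqrt{\beta_b}\|\lesssim\eta^{1/2}.
$$
Let $Ke_a=\chi\sqrt\rho f_a$, where $\chi\in C_c^\infty(-3,3)$ is fixed and equals $1$ on $[-2,2]$. For $|\xi|\ge2$ we have $u=0$, and $\sqrt\rho f_a$ is locally constant of size $O(\eta^2)$. The cutoff thus changes this function and its image under $\mathfrak h$ by $O(\eta^2)$. Therefore
$$
\|K-\Psi\|\lesssim\eta^{1/2},\qquad\|\mathfrak hK-\eta KL\|\lesssim\eta^{3/2}.
$$
Lemma 2.6(a) with $A=\eta L$ gives $\Phi$. The $C^1$ bounds and computability follow from the explicit formulas and $\rho\ge\eta^4$.

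**(3).** Nonnegativity follows from (4.3). Suppose $f\in H^1$ vanishes at every $s_a$, which is a condition of codimension $m$. Given $\xi$, let $s_a$ be a nearest track point, and let $y$ lie between $s_a$ and $\xi$.

We claim that $\rho(\xi)\le2\rho(y)$. Indeed, $\beta_a(\xi)\le\beta_a(y)$, and the other bumps vanish at $\xi$. If $|y-s_a|\ge\eta/2$, then $r(\xi)=r(y)$. Otherwise $\eta r(\xi)\le\beta_a(y)$ by (4.2).

Since $|\xi-s_a|\le5$, the Cauchy–Schwarz inequality now gives $\rho(\xi)|f(\xi)|^2\le10\int\rho|f'|^2$. Integrating over $[-4,4]$ yields $\|\sqrt\rho f\|^2\le80\,\mathfrak h[\sqrt\rho f]$. ∎

### 4.3 Proof of the Main Lemma

Raising small weights to a suitable inverse polynomial value changes $A$ by at most $\varepsilon/2$. After enlarging $B$, we may therefore assume that all weights are at least $1/B$. Below, the polynomials hidden in $\lesssim$ and $\operatorname{poly}(B)$ do not depend on $\ell$.

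**Construction of the potentials.** Let $Q_i=p_i+\ell(-4,4)^d$, with coordinates $x_i=p_i+\ell\xi_i$. For small $\ell$, the boxes lie in $\Omega$ and are at mutual distance at least $1/(2B)$. By Definition 3.1(1) and Taylor's theorem, on $\prod_iQ_i$ we have
$$
\sum_{i<j}w(x_i-x_j)=\sum_i\phi_i(x_i)+\ell^2\Xi(\xi)+\mathcal E,\qquad|\mathcal E|\lesssim\ell^3 .\tag{4.4}
$$
Here the $\phi_i$ are quadratic polynomials with $|\phi_i|\lesssim1$. Their coefficients are computable by finite differences. If $w$ is smooth at the origin, (4.4) needs no separation of the centers, and the proof of (1) uses separation nowhere else.

Apply Lemma 4.5 with $\eta=\ell^4$ to the $k$th track of particle $i$, obtaining $u_{ik}$, $\Phi_{ik}$ and $\Psi_{ik}$. Using disjoint bumps, extend $f_i$ from the lattice points to a smooth function of $\xi_i$ with $C^1$-norm $\lesssim1$. On $Q_i$, set
$$
U_i=\ell^{-2}\sum_{k=1}^du_{ik}(\xi_{ik})+\ell^2f_i(\xi_i)-\phi_i .
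$$
Let $\zeta_i\in C_c^\infty(Q_i)$ take values in $[0,1]$ and equal $1$ on $p_i+\ell[-3,3]^d$. Choose $M=\operatorname{poly}(B/\ell)$ with $M\ge\ell^{-1}+\max_i\sup|U_i|$. Define
$$
v_i=\zeta_iU_i+(1-\zeta_i)M,\qquad v=\sum_i\zeta_iU_i+\Bigl(1-\sum_i\zeta_i\Bigr)M .
$$
Let $J_i$ be $\bigotimes_k\Phi_{ik}$, rescaled unitarily to $Q_i$.

**Claim 4.6 (Approximate invariance).** $\|\ell^{-2}HJ-JA\|\lesssim\ell$. The same holds for $\sqrt{N!}\,\Pi_\pm J$ in the common potential.

*Proof.* The range of $J$ consists of smooth functions, compactly supported where the potential is smooth. It therefore lies in $\operatorname{dom}H$. On their support $v_i=U_i$. By (4.4), $H$ acts on them as
$$
\ell^{-2}\sum_{i,k}\mathfrak h_{ik}+\ell^2\Theta(\xi)+\mathcal E,\qquad\Theta=\sum_if_i+\Xi .
$$
By Lemma 4.5(1), the first term applied to $J$ equals $\ell^2J\sum_iL_i$, up to an error $\lesssim\ell^{-2}\eta^{3/2}=\ell^4$.

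For the second term, let $J'$ be the rescaled product of the $\Psi_{ik}$. Telescoping gives $\|J-J'\|\lesssim\eta^{1/2}=\ell^2$. The columns of $J'$ have disjoint supports, each within $\eta\sqrt{dN}$ of its lattice point in the $\xi$ coordinates. Since $\Theta$ has $C^1$-norm $\lesssim1$, we get $\|\Theta J'-J'\Theta\|\lesssim\eta$, where $\Theta$ on the right is the diagonal matrix. Hence $\|\Theta J-J\Theta\|\lesssim\ell^2$.

The third term has norm $\lesssim\ell^3$. Adding the three bounds proves the first statement.

For identical particles, $v=v_i$ on $Q_i$, and $H$ commutes with $\Pi_\pm$. The map $\sqrt{N!}\,\Pi_\pm$ is isometric on functions supported in $\prod_iQ_i$, because their permuted copies have disjoint supports. Apply it to $\ell^{-2}HJ-JA$. ∎

**Claim 4.7 (No other low eigenvalues).** Let $D$ be the dimension of $A$. In cases (1) and (3) of Lemma 4.4, $\lambda_D(H)\ge1$ for $\ell\le1/\operatorname{poly}(B)$.

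*Proof.* We use Neumann bracketing. That is, we split $\Omega^N$ into product cells and bound the contribution of each cell to $H[\psi]$. All bounds below are relative to the squared norm of $\psi$ on the cell.

In case (1), a cell specifies whether each particle is inside or outside its own box. In case (3), it specifies for each particle one of the boxes or the exterior of all of them. Since $v_i\ge U_i$ on $Q_i$, Lemma 4.5(3) shows that a particle in a box contributes at least $-\operatorname{poly}(B)$ in kinetic and external energy. A particle outside contributes at least $M\ge\ell^{-1}$. The interaction is at least $-O(N^2)$ everywhere. There are three kinds of cell.

*Some particle is outside.* The contribution is at least $\ell^{-1}-\operatorname{poly}(B)\ge1$.

*Two bosons share a box.* By the repulsive core, the contribution is at least $c(8\sqrt d\,\ell)^{-s}-\operatorname{poly}(B)\ge1$.

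*Each box holds one particle.* On $\prod_iQ_i$, the form is at least that of $\ell^{-2}\sum_{i,k}\mathfrak h_{ik}-\operatorname{poly}(B)$ with Neumann conditions. For each track with $m$ points, take the span of the lowest $m$ Neumann eigenfunctions. Let $\mathcal S$ be the tensor product of these spaces, so that $\dim\mathcal S=D$. If the restriction of $\psi$ to $\prod_iQ_i$ is orthogonal to $\mathcal S$, the contribution is at least $\ell^{-2}/80-\operatorname{poly}(B)\ge1$. For symmetric $\psi$, the same $D$ conditions give this bound on all $N!$ permuted cells.

Thus $H[\psi]\ge\|\psi\|^2$ on a subspace of codimension at most $D$, and the min-max principle proves the claim. ∎

Finally, choose $\ell=1/\operatorname{poly}(B,1/\varepsilon)$ so small that both claims apply, the error in Claim 4.6 is at most $\varepsilon/4$, and $\ell^{-2}>\|A\|+\varepsilon$. Claim 4.6 gives the simulations in (1) and (2). Claim 4.7 and Lemma 2.6(b), applied to $\ell^{-2}H$, give faithfulness in (1) and (3). This proves Lemma 4.4. ∎
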